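# Short proofs of Habič's theorems on joint diamonds and the grounded Martin's axiom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs, at full strength, of the three principal existence theorems of Habič's dissertation. Joint Laver sequences of maximal length come from a generic function with blanks that can be filled in arbitrarily. Joint diamonds come from guessing one transitive collapse. The grounded Martin's axiom is forced by a finite-support product over a model of $\mathrm{MA}_{\aleph_1}$. We also show that adding a random real preserves the grounded Martin's axiom, which answers a question from the dissertation.

## 1. The theorems

The dissertation [H1] treats three subjects, each with a central existence theorem. We reprove all three and use no result of [H1]. We do not revisit its separation results or its results on strong cardinals.

Let $\kappa\le\theta$ be cardinals. A family $\langle \ell_i:i\in I\rangle$ of functions $\kappa\to V_\kappa$ is a *$\theta$-supercompactness joint Laver sequence* if, for every family $\langle a_i:i\in I\rangle$ of elements of $H_{\theta^+}$, there is a normal fine measure on $\mathcal P_\kappa\theta$ whose ultrapower embedding $j$ satisfies $j(\ell_i)(\kappa)=a_i$ for all $i$. The case $\theta=\kappa$ is that of a measurable cardinal.

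**Theorem A** (Habič). *If $\kappa$ is $\theta$-supercompact, then in some forcing extension there is a $\theta$-supercompactness joint Laver sequence for $\kappa$ of length $2^\kappa$.*

As in [H1, H2], $2^\kappa$ is computed in the extension.

Let $\kappa$ be regular and uncountable. A filter on $\kappa$ is *normal* if it is closed under diagonal intersections, and *uniform* if it contains the cobounded sets. A family of functions $d_i$ on $\kappa$, with $d_i(\xi)\subseteq\xi$, is a *joint $\diamondsuit_\kappa$-family* if, for any targets $a_i\subseteq\kappa$, one proper normal uniform filter contains all the sets $\{\xi:d_i(\xi)=a_i\cap\xi\}$. A *$\diamondsuit_\kappa$-tree* is a function $D$ on ${}^{<\kappa}2$ such that the functions $d_s(\xi)=D(s{\restriction}\xi)$, for $s\in{}^\kappa2$, form a joint $\diamondsuit_\kappa$-family.

**Theorem B** (Habič). *For regular uncountable $\kappa$, the following are equivalent:*

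1. *$\diamondsuit_\kappa$;*
2. *there is a joint $\diamondsuit_\kappa$-family of length $\kappa$;*
3. *there is a joint $\diamondsuit_\kappa$-family of length $2^\kappa$;*
4. *there is a $\diamondsuit_\kappa$-tree.*

The *grounded Martin's axiom holds over $W$* if the universe is a ccc forcing extension of $W$ and, whenever $\mathbb Q\in W$ is ccc in the universe, any fewer than $\mathfrak c$ dense subsets of $\mathbb Q$ are met by one filter. The axiom $\mathrm{grMA}$ says that this holds over some $W$.

**Theorem C** (Habič). *Suppose $\kappa>\omega_1$, $\operatorname{cf}\kappa>\omega$ and $2^{<\kappa}=\kappa$. Then some ccc extension of $V$ satisfies $\mathfrak c=\kappa$, $\neg\mathrm{MA}$, and the grounded Martin's axiom over $V$.*

### Previous proofs and what is new

The only earlier proofs I know are Habič's, in [H1] and the articles [H2, H3] drawn from it.

**Theorem A.** Habič first forces $2^\theta=\theta^+$ and then performs an Easton iteration guided by a Menas function. He builds generics by diagonalization and lifts the embedding in two cases, using a master condition in one and Magidor's master filter method in the other.

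Our proof has no transfinite iteration, Menas function, diagonalization, master condition or master filter. It rests on one density argument, Lemma 1. It also gives his stronger theorem on $I$-Laver trees, which [H1] proves separately using Shelah's theorem that $2^\theta=\theta^+$ implies $\diamondsuit_{\theta^+}$.

**Theorem B.** Habič first characterizes the families of sets contained in a normal filter. He then constructs a joint family of length $\kappa$, and from it builds a tree level by level, discarding levels where guesses conflict. We define the tree by one formula and write down the filter. Neither intermediate result is needed, and no conflicts arise.

**Theorem C.** Habič iterates ground-model posets and proves, by a transfinite induction on coherent dense embeddings, that suitable iterands can be factored out of the iteration. He then applies a theorem of Roitman. We make the ccc productive first and use an actual product, so the factorization problem disappears.

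Section 5 adds one new result, Theorem D, on preservation by a random real.

Throughout, $q\le p$ means that $q$ is stronger. A poset is *${\le}\nu$-closed* if every descending sequence of length at most $\nu$ has a lower bound. We use basic forcing facts, such as the product lemma and nice names, as in [J].

## 2. Proof of Theorem A

We use three textbook facts; see [K, §22] and [C].

* **(F1)** Let $j:V\to M$ be the ultrapower by a normal fine measure on $\mathcal P_\kappa\theta$, and let $\nu=\theta^{<\kappa}$. Then ${}^\nu M\subseteq M$, $\nu<j(\kappa)$, and every element of $M$ has the form $j(f)(j[\theta])$. Conversely, suppose $j:V\to M$ is a definable embedding into an inner model, with critical point $\kappa$, $j(\kappa)>\theta$ and $j[\theta]\in M$. If every element of $M$ has the form $j(f)(j[\theta])$, then $j$ is such an ultrapower.
* **(F2)** Suppose $j:V\to M$ is elementary, $G$ is $V$-generic for $\mathbb P$, and $G^*\supseteq j[G]$ is $M$-generic for $j(\mathbb P)$. Then $\tau^G\mapsto j(\tau)^{G^*}$ is an elementary extension $V[G]\to M[G^*]$ of $j$, and it sends $G$ to $G^*$.
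* **(F3)** If $\mathbb P\in H_{\nu^+}$ and $\Vdash\sigma\in H_{\nu^+}$, then $\Vdash\sigma=\tau$ for some name $\tau\in H_{\nu^+}$.

### Generic functions with blanks

Let $\mathbb C_\nu(X,Y)$ be the poset of partial functions from $X$ to $Y$ of size at most $\nu$, ordered by reverse inclusion. Fix a symbol $*\notin Y$. A *completion* of $h:X\to Y\cup\{*\}$ is a function $h':X\to Y$ that agrees with $h$ wherever $h$ does not take the value $*$.

**Lemma 1.** *Let $\nu$ be an infinite cardinal and $\mathbb T$ a ${\le}\nu$-closed poset. Let $(h,K)$ be $V$-generic for $\mathbb C_\nu(X,Y\cup\{*\})\times\mathbb T$. Then for every completion $h'\in V[h,K]$ of $h$, the pair $(h',K)$ is $V$-generic for $\mathbb C_\nu(X,Y)\times\mathbb T$.*

Here a function is identified with the filter of ground-model conditions contained in it.

*Proof.* Let $E\in V$ be dense in $\mathbb C_\nu(X,Y)\times\mathbb T$. Let $(c_0,t_0)$ be any condition forcing that $\dot h'$ is a completion of $\dot h$. It suffices to find an extension forcing that $(\dot h',\dot K)$ meets $E$.

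By closure, choose $(c_{n+1},t_{n+1})\le(c_n,t_n)$ forcing $\dot h'{\restriction}\operatorname{dom}c_n=d_n$ for some $d_n\in V$. Put $c=\bigcup_n c_n$ and $d=\bigcup_n d_n$, and let $t$ be a lower bound of the $t_n$. Then $\operatorname{dom}c=\operatorname{dom}d$, and $(c,t)$ forces $d\subseteq\dot h'$.

Choose $(d',t')\le(d,t)$ in $E$. The function $d'\setminus d$ has domain disjoint from $\operatorname{dom}c$ and never takes the value $*$. Hence $(c\cup(d'\setminus d),\,t')$ extends $(c,t)$ and forces both $d'\subseteq\dot h'$ and $t'\in\dot K$. ∎

Lemma 1 is related to Laguzzi's generic Silver trees of Cohen branches [L], which build on work of Schlicht. Habič's proof of the $I$-Laver tree theorem also uses freely alterable coordinates, which he constructs by a recursion guided by $\diamondsuit_{\theta^+}$.

### The poset

We use a variant of Woodin's fast function forcing, which Hamkins [Ha] used to add single Laver functions. The idea of forcing over $V$ with the tail of $j(\mathbb P)$ goes back to Kunen and Paris [KP].

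A condition in $\mathbb P$ is a function $p\in V_\kappa$, whose domain is a set of inaccessible cardinals, such that for each $\gamma\in\operatorname{dom}p$:

* $p{\restriction}\gamma\in V_\gamma$;
* $p(\gamma)=(\mu,c)$, where $\mu\ge\gamma$ is a cardinal and $c\in\mathbb C_\mu({}^\gamma2,H_{\mu^+})$.

A stronger condition may enlarge the domain and extend the functions $c$, but must keep each $\mu$ fixed. Since $\mathbb P\subseteq V_\kappa$, we have $\mathbb P\in H_{\kappa^+}$.

Fix a normal fine measure $U$ on $\mathcal P_\kappa\theta$, with ultrapower $j:V\to M$. Put
$$\nu=\theta^{<\kappa},\qquad X={}^\kappa2,\qquad Y=H_{\nu^+},\qquad \mathbb T=\{t\in j(\mathbb P):\operatorname{dom}t\cap(\nu+1)=\emptyset\}.$$
By (F1), $M$ computes $\mathbb C_\nu(X,Y)$ correctly.

The poset $\mathbb T$ is ${\le}\nu$-closed in $V$. Indeed, a descending sequence of length at most $\nu$ belongs to $M$. Its coordinatewise union is a condition, because every $\mu$ involved exceeds $\nu$, and because $j(\kappa)$ and every $\gamma$ involved are $M$-inaccessibles above $\nu$.

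The map
$$(p,c,t)\longmapsto p\cup\{(\kappa,(\nu,c))\}\cup t\tag{1}$$
is an isomorphism from $\mathbb P\times\mathbb C_\nu(X,Y)\times\mathbb T$ onto the part of $j(\mathbb P)$ below $\{(\kappa,(\nu,\emptyset))\}$. Its values are conditions because $H_{\nu^+}\subseteq V_\gamma^M$ for every $M$-inaccessible $\gamma>\nu$. It is onto because, for $q$ in that part of $j(\mathbb P)$, the requirement $q{\restriction}\gamma\in V^M_\gamma$ gives $q{\restriction}\kappa\in\mathbb P$ and $\operatorname{dom}q\cap(\kappa,\nu]=\emptyset$.

### The extension

Let $(h,K)$ be $V$-generic for $\mathbb C_\nu(X,Y\cup\{*\})\times\mathbb T$, and put
$$W=V[h,K],\qquad I=\{s\in X:h(s)=*\}.$$

We can arrange that $|I|=|X|$ in $W$. If $|X|\le\nu$, the constant function $*$ is a condition, and we force below it. Otherwise, partition $X$ in $V$ into $|X|$ pieces of size $|X|$. By density, $I$ meets every piece.

The model $W$ has no new $\nu$-sequences of elements of $V$, and $|\mathcal P_\kappa\theta|=\nu$. So ${}^\kappa2$ and $H_{\nu^+}$ are unchanged, $U$ remains a normal fine measure, and its ultrapower embedding in $W$ extends $j$. We write $j:W\to N$ for this embedding as well. Since $\mathcal P(\mathbb P)$ is also unchanged,
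$$\mathcal P(j(\mathbb P))^N=j(\mathcal P(\mathbb P))\subseteq V.\tag{2}$$

Let $G$ be $W$-generic for $\mathbb P$. Our final model is $W[G]$. Since $|\mathbb P|\le\kappa$, counting nice names gives $2^\kappa=|X|=|I|$ there.

For $\gamma<\kappa$ and $u\in{}^\gamma2$, define $D(u)=\tau^G$ if some $p\in G$ has $p(\gamma)=(\mu,c)$, where $c(u)=\tau$ is a $\mathbb P$-name. Otherwise let $D(u)=\emptyset$. This is well defined because $G$ is a filter, and each $D(u)$ has rank below $\kappa$. Put
$$\ell_s(\gamma)=D(s{\restriction}\gamma)\qquad(s\in I,\ \gamma<\kappa).$$

### Jointness

Let $\langle a_s:s\in I\rangle\in W[G]$ be a family of targets in $H_{\theta^+}^{W[G]}$. Applying (F3) in $W$ to each coordinate of a name for this family, we get a family $\langle\tau_s:s\in I\rangle\in W$ of $\mathbb P$-names with $\tau_s\in Y$ and $\tau_s^G=a_s$. Fill in the blanks with these names: let $h'\in W$ be the completion of $h$ with $h'(s)=\tau_s$ for $s\in I$.

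By Lemma 1, $(h',K)$ is $V$-generic. Also $G$ is generic over $V[h',K]\subseteq W$. By the product lemma and (1), the triple $(G,h',K)$ generates a $V$-generic filter $G^*\subseteq j(\mathbb P)$. By (2), $G^*$ is $N$-generic. Moreover $G^*\cap\mathbb P=G=j[G]$. So (F2) gives, inside $W[G]$, a lift
$$j:W[G]\to N[G^*].$$

Every element of $N[G^*]$ has the form $\big(j(f)(j[\theta])\big)^{G^*}$, where $f\in W$ takes $\mathbb P$-names as values. This element equals $j(g)(j[\theta])$ for $g(x)=f(x)^G$. By (F1), the lift is the ultrapower by a normal fine measure on $\mathcal P_\kappa\theta$ in $W[G]$.

Finally, for $s\in I$ we have $j(s){\restriction}\kappa=s$, and therefore
$$j(\ell_s)(\kappa)=j(D)(s)=h'(s)^{G^*}=\tau_s^{\,G}=a_s.$$
The third equality holds because $h'(s)=\tau_s$ is a $\mathbb P$-name and $G^*\cap\mathbb P=G$. This proves Theorem A. ∎

The last display also says that $D$ is an $I$-Laver tree in the sense of [H1], with $|I|=2^\kappa$.

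## 3. Proof of Theorem B

The implications $(4)\Rightarrow(3)\Rightarrow(2)$ are immediate. So is $(2)\Rightarrow(1)$, since a proper normal uniform filter contains every club and therefore consists of stationary sets.

We prove $(1)\Rightarrow(4)$ by guessing the transitive collapse of the entire family of targets. Guessing collapses is the idea behind Viale's generic Laver functions [V, Co], and combining $\diamondsuit_\kappa$ with elementary submodels is a standard technique (see, for example, [BR]).

Take $\diamondsuit_\kappa$ in its usual form for relations: there are $E_\delta\subseteq\delta\times\delta$ such that, for each $E\subseteq\kappa\times\kappa$, we have $E\cap(\delta\times\delta)=E_\delta$ for stationarily many $\delta$. If $\delta>0$ and $(\delta,E_\delta)$ is well-founded and extensional, let $F_\delta$ be the image of $0$ under its transitive collapse. For $u\in{}^\delta2$ put
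$$D(u)=F_\delta(u)$$
if this is defined and is a subset of $\delta$. Otherwise put $D(u)=\emptyset$.

Fix a family of targets $a:{}^\kappa2\to\mathcal P(\kappa)$ and a regular $\chi>2^\kappa$. Call $N\prec H_\chi$ *good* if $a\in N$, the set $\delta_N=N\cap\kappa$ is an ordinal below $\kappa$, and the transitive collapse $\pi_N$ sends $a$ to $F_{\delta_N}$. For $x\in H_\chi$ let
$$S_x=\{\delta_N: N\text{ is good and }x\in N\}.$$

*Each $S_x$ is nonempty.* Take $M\prec H_\chi$ of size $\kappa$ with $\kappa\cup\{a,x\}\subseteq M$, and a bijection $e:\kappa\to M$ with $e(0)=a$. Let $E=\{(\alpha,\beta):e(\alpha)\in e(\beta)\}$. For club many $\delta$, the set $N=e[\delta]$ is elementary in $M$, contains $a$ and $x$, and satisfies $N\cap\kappa=\delta$. Choose such a $\delta$ with $E\cap(\delta\times\delta)=E_\delta$. Then $e{\restriction}\delta$ is an isomorphism $(\delta,E_\delta)\cong(N,\in)$ sending $0$ to $a$. Hence $N$ is good.

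*The supersets of the sets $S_x$ form a proper normal uniform filter $\mathcal F$.* We have just shown that $\emptyset\notin\mathcal F$. The remaining properties follow from three inclusions, each immediate from elementarity:
$$S_{(x,y)}\subseteq S_x\cap S_y,\qquad S_{\langle x_i:i<\kappa\rangle}\subseteq\mathop{\triangle}_{i<\kappa}S_{x_i},\qquad S_\beta\subseteq\kappa\setminus\beta\quad(\beta<\kappa).$$
For the middle one, a good $N$ containing the sequence contains $x_i$ for every $i<\delta_N$.

*Each branch $s\in{}^\kappa2$ guesses correctly on $S_s$.* Let $N$ be good with $s\in N$, and let $\delta=\delta_N$. Then $\pi_N(s)=s{\restriction}\delta$, so
$$F_\delta(s{\restriction}\delta)=\pi_N(a)(\pi_N(s))=\pi_N(a(s))=a(s)\cap\delta.$$
Thus $D(s{\restriction}\delta)=a(s)\cap\delta$.

All the guessing sets therefore belong to $\mathcal F$, and $D$ is a $\diamondsuit_\kappa$-tree. ∎

## 4. Proof of Theorem C

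We use two classical facts; see [ST] and [J, Chapters 15–16].

* **(F4)** Some ccc poset of size at most $\mu=2^{\aleph_1}$ forces $\mathrm{MA}_{\aleph_1}$.
* **(F5)** Under $\mathrm{MA}_{\aleph_1}$, every finite-support product of ccc posets is ccc.

The poset in (F4) is the usual length-$\mu$ iteration of ccc posets of size at most $\aleph_1$. It does not require $\mu$ to be regular. The equation $\mu^{\aleph_1}=\mu$ suffices for the bookkeeping, and $\operatorname{cf}\mu>\omega_1$ ensures that each such poset, together with $\aleph_1$ dense sets, appears at a bounded stage.

Let $W$ be an extension of $V$ given by (F4). For infinite $\lambda<\kappa$ we have
$$(2^\lambda)^W\le(\mu^\lambda)^V=(2^{\aleph_1\cdot\lambda})^V\le\kappa.$$
So $W$ satisfies $2^{<\kappa}=\kappa$. Since $\operatorname{cf}\kappa>\omega$, it also satisfies $\kappa^\omega=\kappa$.

In $W$, list as $\langle\mathbb Q_i:i<\kappa\rangle$ all ccc posets whose underlying set is a nonzero ordinal below $\kappa$, with each listed $\kappa$ times. Let $G$ be $W$-generic for their finite-support product. This product has size $\kappa$ and is ccc by (F5), so $W[G]$ is a ccc extension of $V$. It has the following property.

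> $(\dagger)$ Suppose $Z\in W$ has infinite size $\lambda$, and $A\subseteq Z$ belongs to $W[G]$. Then for all but at most $\lambda$ indices $i$, the $i$-th coordinate $G_i$ is $\mathbb Q_i$-generic over an extension of $W$ containing $A$.

Indeed, a nice name for $A$ mentions at most $\lambda$ coordinates. For any other $i$ we have $A\in W[G{\restriction}(\kappa\setminus\{i\})]$, and the product lemma applies.

*The continuum is $\kappa$.* There are at most $\kappa^\omega=\kappa$ nice names for reals, and $\kappa$ of the factors are copies of Cohen forcing.

*MA fails.* Consider the elements of ${}^\omega\omega$ added by $\aleph_1$ of the Cohen factors. By $(\dagger)$, for each $f\in{}^\omega\omega$ one of them is Cohen over a model containing $f$, and so is not eventually dominated by $f$. Thus there is an unbounded family of size $\aleph_1<\mathfrak c$, which is impossible under MA.

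*The grounded axiom holds.* Let $\mathbb Q\in W$ be ccc in $W[G]$, and hence in $W$. Let $\langle D_\alpha:\alpha<\lambda\rangle\in W[G]$ be dense subsets of $\mathbb Q$, where $\omega\le\lambda<\kappa$. In $W[G]$, choose $f(\alpha,q)\in D_\alpha$ below $q$ for each $\alpha$ and $q$. Because the product is ccc, there is a function $F\in W$ whose values are countable subsets of $\mathbb Q$ with $f(\alpha,q)\in F(\alpha,q)$.

In $W$, close off to obtain a nonempty $\mathbb Q'\subseteq\mathbb Q$ of size at most $\lambda$ such that:

* $F(\alpha,q)\subseteq\mathbb Q'$ for all $\alpha<\lambda$ and $q\in\mathbb Q'$;
* any two elements of $\mathbb Q'$ that are compatible in $\mathbb Q$ are compatible in $\mathbb Q'$.

By the first clause, each $D_\alpha\cap\mathbb Q'$ is dense in $\mathbb Q'$. By the second, $\mathbb Q'$ is ccc in $W$, so it is isomorphic in $W$ to $\mathbb Q_i$ for $\kappa$ many $i$. Apply $(\dagger)$ to
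$$A=\{(\alpha,q)\in\lambda\times\mathbb Q':q\in D_\alpha\}.$$
For one of these $i$, the generic $G_i$ gives a filter on $\mathbb Q'$ meeting every $D_\alpha$. Its upward closure in $\mathbb Q$ is the required filter.

So the grounded Martin's axiom holds over $W$. Since $V\subseteq W$ and $W[G]$ is a ccc extension of $V$, it also holds over $V$. ∎

## 5. Adding one real

Habič proved, using posets of finite mixtures of names, that a Cohen real preserves grMA. For a random real he needed either full MA or a witnessing ground model with the same reals. He asked whether a random real always preserves grMA, and whether it does so over the same ground model [H1, Chapter 2]. Both answers are yes.

Like his arguments, ours are in the spirit of Roitman [R]. The Cohen case needs no auxiliary poset, and the poset he used for Cohen reals turns out to settle the random case.

**Theorem D.** *Suppose that $V$ satisfies the grounded Martin's axiom over $W$, and $r$ is Cohen or random over $V$. Then $V[r]$ satisfies the grounded Martin's axiom over $W$.*

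*Proof.* The model $V[r]$ is a ccc extension of $W$ with the same value of $\mathfrak c$ as $V$. We may assume $\mathfrak c>\aleph_1$, since otherwise MA holds in $V[r]$. Let $\mathbb Q\in W$ be ccc in $V[r]$, and hence in $V$. Work in $V$, and fix names $\dot D_\alpha$, for $\alpha<\lambda<\mathfrak c$, forced to be dense subsets of $\mathbb Q$.

*Cohen case.* For each $\alpha$ and each Cohen condition $s$, the set
$$\{q\in\mathbb Q:\exists t\le s\ \ t\Vdash q\in\dot D_\alpha\}$$
is dense. Take a filter $H$ meeting all these sets. For each $\alpha$, densely many $t$ force $H\cap\dot D_\alpha\ne\emptyset$. So $H$ itself works in $V[r]$.

*Random case.* First, $\mathbb Q$ is Knaster, by the usual argument. Given $\langle q_\xi:\xi<\omega_1\rangle$, the ccc yields a condition $p$ below which each set $\{q:\exists\eta\ge\xi\ \,q\le q_\eta\}$ is dense. The grounded axiom, applied below $p$, gives a filter on $\mathbb Q$ containing $q_\eta$ for uncountably many $\eta$.

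Let $\mathbb Q^*$ be the poset of locally constant functions $2^\omega\to\mathbb Q$, ordered pointwise. It is the increasing union of copies of the finite powers $\mathbb Q^{2^n}$. Hence it is isomorphic to a poset in $W$. It is ccc because finite powers of a Knaster poset are Knaster.

Let $m$ be the usual measure on $2^\omega$. For $\alpha<\lambda$ and $n\ge1$, we claim that
$$E_{\alpha,n}=\{g\in\mathbb Q^*: m(\|g(\dot r)\in\dot D_\alpha\|)>1-1/n\}$$
is dense, where $\|\cdot\|$ denotes Boolean value.

Given $f\in\mathbb Q^*$, choose a countable maximal antichain of disjoint Borel sets $A_k$ such that $f$ has a constant value $p_k$ on $A_k$, and $A_k\Vdash q_k\in\dot D_\alpha$ for some $q_k\le p_k$. By inner regularity, choose finitely many compact sets $K_k\subseteq A_k$ of total measure greater than $1-1/n$. Separate them by disjoint clopen sets $U_k$ with $K_k\subseteq U_k\subseteq f^{-1}\{p_k\}$. Let $g$ equal $q_k$ on $U_k$ and equal $f$ elsewhere. Then $g\le f$ and $g\in E_{\alpha,n}$, proving the claim.

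By the grounded axiom, some filter $H\subseteq\mathbb Q^*$ meets every $E_{\alpha,n}$. The set $\{g(\dot r):g\in H\}$ is forced to be downward directed. For each $\alpha$, the Boolean value of the statement that it meets $\dot D_\alpha$ has measure $1$. Its upward closure in $V[r]$ is the required filter. ∎
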